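# A short proof of asymptotic normality in a semiparametric spatial dynamic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Yan, Zhang and Lu (2014) fitted a spatial autoregression with location-dependent coefficients by profile likelihood, and showed that the estimator of its parametric part is root-$n$ asymptotically normal. We give a short, self-contained proof. It rests on two properties of the local linear smoother: it reproduces linear functions, and it is nearly symmetric in a weighted $\ell_1$ norm. The probabilistic tools are one variance bound and the martingale central limit theorem. The proof needs only fourth moments, admits slightly smaller bandwidths and allows for boundary points. It also gives consistency and the limit law of the estimated coefficient functions.

## 1. Introduction

In the Boston house price data, the price in a district depends on the prices nearby and on covariates whose effects change across the city. To describe both features, Sun et al. [11] introduced the model

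$$
y_i=\alpha\sum_{j\ne i}w_{ij}y_j+X_i^T\beta(s_i)+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}
$$

Here $s_i\in\mathbb R^2$ is a location, $X_i\in\mathbb R^p$ is a covariate, the weights $w_{ij}$ are known, and the errors have mean zero and variance $\sigma^2$. Their main result (Theorem 2 there and here) is the asymptotic normality of the profile likelihood estimator of $(\alpha,\sigma^2)$.

When $\beta$ is constant, the likelihood method goes back to Ord [8] and its asymptotic theory to Lee [7]. Su and Jin [10] treated a partially linear model. The proof in [11] follows [7] and [10]; see also Yan [12]. It is built on twelve lemmas, which are proved in a supplement, and we know of no simpler proof in the literature.

We shorten the argument in three ways.

1. The main difficulty is that the smoothing bias, of order $h^2$, is much larger than $n^{-1/2}$ and has to cancel in the score. We show that the smoother matrix may be exchanged with its transpose at a relative cost $O(h)$. This single inequality gives the cancellation and also identifies the linear part of the score.
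2. We use no uniform rate of convergence for kernel sums. Rates are needed only on average over the design points, where a variance bound supplies them.
3. The residual sum of squares is a quadratic polynomial in $\alpha$. Consistency and normality both follow from one expansion of its three coefficients.

Several ingredients are borrowed. Bias cancellation in profile estimators is familiar from Speckman [9] and Lam and Fan [6]. Huang and Chen [4] view a related, exactly symmetric smoother as an approximate projection. The reproducing property is standard (Fan and Gijbels [2]), and our weighted norm is that of the Schur test. The arithmetic–geometric mean inequality is a known route to identification (see Gupta and Robinson [3]), and the martingale decomposition of the score is that of Kelejian and Prucha [5].

Three points in the statements of [11] need attention, whichever proof is used. First, its design condition, read literally, is satisfied by no design; we assume less than the version its proof uses (Remark 1). Second, the function $Z(\cdot)$ in the asymptotic variance is tacitly regular; we take it to be continuous almost everywhere, and show that the variance formula can fail otherwise (Example 1). Third, Theorem 1 of [11] asserts that the information matrix $\Omega$ is nonsingular, which is not always true (Example 2). We prove Theorem 2 whenever the matrix $\Omega^{-1}$ in its statement exists. The slower-rate results of [11] for singular $\Omega$ are not considered here.

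Section 2 recalls the estimator and Section 3 states the theorems. The conditions and complete proofs are in the Appendix. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $C$ for a nonrandom constant that may change from line to line.

## 2. Estimation procedure

Let $\alpha_0$ be the true value of $\alpha$. Put $W=(w_{ij})$, $A(\alpha)=I_n-\alpha W$, $A=A(\alpha_0)$, $Y=(y_i)$ and $m=(X_i^T\beta(s_i))$, so that $AY=m+\varepsilon$.

For a kernel $K$ and a bandwidth $h$, let $K_h=K(\cdot/h)/h^2$ and $\kappa_0=\int_{\mathbb R^2}K(\|z\|)\,dz$. With $f$ the design density, define

$$
z_j(s)=\frac{s_j-s}{h},\qquad x_j(s)=\binom{1}{z_j(s)}\otimes X_j,\qquad k_j(s)=\frac{K_h(\|s_j-s\|)}{n\kappa_0f(s)},
$$

and $M(s)=\sum_jk_j(s)x_j(s)x_j(s)^T$. For given $\alpha$, the local linear estimator of $\beta(s)$ is

$$
\tilde\beta(s;\alpha)=(I_p,0)\,M(s)^{-1}\sum_jk_j(s)x_j(s)\{A(\alpha)Y\}_j. \tag{2.1}
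$$

The factor $n\kappa_0f(s)$ cancels in (2.1), so $f$ need not be known. At $s=s_i$ we write $z_{ij}$, $x_{ij}$, $k_{ij}$ and $M_i$. The smoother matrix $S$ has entries

$$
S_{ij}=k_{ij}\,x_{ii}^TM_i^{-1}x_{ij}. \tag{2.2}
$$

Let $R=I_n-S$ and $\tilde\sigma^2(\alpha)=n^{-1}\|RA(\alpha)Y\|^2$. The estimator $\hat\alpha$ minimizes

$$
\log\tilde\sigma^2(\alpha)-\frac2n\log|\det A(\alpha)| \tag{2.3}
$$

over a compact set $\Delta$, and $\hat\sigma^2=\tilde\sigma^2(\hat\alpha)$. Finally, $\hat\beta(s)$ is $\tilde\beta(s;\hat\alpha)$ computed with a larger bandwidth $h_1$.

## 3. Asymptotic properties

The constants below are those of [11], and, as there, the limits defining them are assumed to exist. Let $\mu_j=E\varepsilon_1^j$, $\Psi=EX_1X_1^T$, $\Gamma=EX_1$, $G=(g_{ij})=WA^{-1}$ and

$$
\kappa_2=\frac12\int_{\mathbb R^2}\|z\|^2K(\|z\|)\,dz,\qquad \nu_0=\int_{\mathbb R^2}K^2(\|z\|)\,dz .
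$$

Let $Z(s)=\lim Z_n(s)$, where

$$
Z_n(s)=\frac1n\sum_iK_h(\|s_i-s\|)\Big\{g_{ii}\beta(s_i)+\Psi^{-1}\Gamma\Gamma^T\sum_{j\ne i}g_{ij}\beta(s_j)\Big\}.
$$

The limit is pointwise, and $Z(\cdot)$ is taken to be continuous almost everywhere (Remark 2). Put

$$
\zeta(s)=\frac{Z(s)}{\kappa_0f(s)},\qquad Z=(X_i^T\zeta(s_i))_{i\le n},\qquad b=Gm-Z,
$$

$$
\pi_1=\lim\frac{\operatorname{tr}\{(G+G^T)G\}}n,\qquad \pi_2=\lim\frac{\operatorname{tr}G}n,\qquad \pi_3=\lim\frac1n\sum_ig_{ii}^2,
$$

$$
\lambda_1=\lim\frac{E\|b\|^2}n,\qquad \lambda_2=\lim\frac1n\sum_ig_{ii}Eb_i,\qquad \lambda_3=\lim\frac1n\sum_iEb_i .
$$

With $\chi=\mu_4-3\sigma^4$, let

$$
\Omega=\begin{pmatrix}\dfrac{\lambda_1}{\sigma^2}+\pi_1&\dfrac{\pi_2}{\sigma^2}\\[8pt] \dfrac{\pi_2}{\sigma^2}&\dfrac1{2\sigma^4}\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\dfrac{\chi\pi_3+2\mu_3\lambda_2}{\sigma^4}&\dfrac{\chi\pi_2+\mu_3\lambda_3}{2\sigma^6}\\[8pt] \dfrac{\chi\pi_2+\mu_3\lambda_3}{2\sigma^6}&\dfrac{\chi}{4\sigma^8}\end{pmatrix}.
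$$

**Theorem 1.** *Suppose that conditions (1)–(6) of the Appendix hold, together with (7) or (8), and that $nh^4\to\infty$ and $nh^8\to0$. Then $\hat\alpha$ and $\hat\sigma^2$ are consistent. The matrix $\Omega$ is nonsingular under (7), and also under (8) if $W$ has real eigenvalues.*

The requirement $nh^4\to\infty$ is weaker than the requirement $n^{1/2}h^2/\log^2n\to\infty$ of [11]. The eigenvalues are real for row-normalized symmetric weights, such as those in the numerical work of [11]. Real eigenvalues are not assumed anywhere else.

**Theorem 2.** *Under the assumptions of Theorem 1, suppose that the second derivatives of $\beta$ are Lipschitz and that $nh^6\to0$. Then, whenever $\Omega^{-1}$ exists,*

$$
\sqrt n\,(\hat\alpha-\alpha_0,\ \hat\sigma^2-\sigma^2)^T\xrightarrow{D}N(0,\ \Omega^{-1}+\Omega^{-1}\Sigma\Omega^{-1}).
$$

*For normal errors the limiting covariance is $\Omega^{-1}$.*

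This is the main result. Its proof also gives a rate for $\hat\alpha$ without the extra smoothness, which yields the limit law of $\hat\beta$. Here $\nabla^2$ denotes the Laplacian.

**Theorem 3.** *Under the assumptions of Theorem 1, suppose that $\Omega^{-1}$ exists, $nh_1^6=O(1)$ and $h/h_1\to0$. At an interior point $s$ satisfying condition (4′),*

$$
\sqrt{nh_1^2f(s)}\Big\{\hat\beta(s)-\beta(s)-\frac{\kappa_2h_1^2}{2\kappa_0}\nabla^2\beta(s)\Big\}\xrightarrow{D}N(0,\ \kappa_0^{-2}\nu_0\sigma^2\Psi^{-1}).
$$

## Appendix: Conditions and theoretical proofs

Write $t=\alpha-\alpha_0$, so that $A(\alpha)=(I_n-tG)A$. Put

$$
a_n(t)=\frac1n\|I_n-tG\|_F^2,\qquad D_n(t)=\log a_n(t)-\frac2n\log|\det(I_n-tG)|,
$$

$$
\Lambda(s)=\sum_jk_j(s)\binom1{z_j(s)}\binom1{z_j(s)}^T,\qquad \Lambda_0=\operatorname{diag}\Big(1,\frac{\kappa_2}{\kappa_0},\frac{\kappa_2}{\kappa_0}\Big).
$$

### Conditions

**(1)** $K\ge0$ is Lipschitz, has compact support and is positive near the origin.

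**(2)** $\beta$ is twice continuously differentiable near a compact set $\mathcal S$ containing the $s_i$.

**(3)** $\{X_i\}$ and $\{\varepsilon_i\}$ are independent i.i.d. sequences with finite fourth moments, $E\varepsilon_1=0$, $\sigma^2>0$, and $\Psi$ is positive definite.

**(4)** The $s_i$ are nonrandom, and $f$ is Lipschitz and bounded away from zero on $\mathcal S$. For large $n$:

- (a) every disc of radius $h$ contains at most $Cnh^2$ of the $s_i$;
- (b) $\max_i\|\Lambda(s_i)^{-1}\|\le C$;
- (c) $n^{-1}\sum_i\|\Lambda(s_i)-\Lambda_0\|\le Ch$.

**(4′)** (For Theorem 3 only.) With bandwidth $h_1$, $\Lambda(s)\to\Lambda_0$ and $nh_1^2f(s)\sum_jk_j(s)^2\to\nu_0/\kappa_0^2$.

**(5)** $w_{ii}=0$, and $W$ and $A^{-1}$ have bounded absolute row and column sums.

**(6)** $A(\alpha)^{-1}$ has bounded absolute row sums or column sums, uniformly on $\Delta$, and $\alpha_0$ is interior to $\Delta$.

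**(7)** $\lambda_1>0$.

**(8)** $D_n(\alpha-\alpha_0)$ has a nonzero limit for each $\alpha\in\Delta\setminus\{\alpha_0\}$.

**Remark 1.** Conditions (1)–(3) and (5)–(8) are those of [11] or weaker. In particular, [11] requires moments of order greater than four. Its design condition is

$$
\sup_{s\in\mathcal S}\Big|\frac1n\sum_ir(s_i)K_h(\|s_i-s\|)-\int r(y)K_h(\|y-s\|)f(y)\,dy\Big|=O(h) \tag{A.1}
$$

for every bounded continuous $r$. By the uniform boundedness principle, this would put a discrete measure within $O(h)$ of an absolutely continuous one in total variation, which is impossible.

What Lemma 2 of [11] uses is (A.1) for monomials $r$ in $(y-s)/h$. That case does hold, for instance for a regular grid on a square when $nh^4\to\infty$, and our conditions come from it. Taking $r=1$ gives (a). At an interior point, the kernels $K$ and $K^2$ with bandwidth $h_1$ give (4′). In [11] the integrals are evaluated as though every point were interior. This gives $\max_i\|\Lambda(s_i)-\Lambda_0\|=O(h)$, which is stronger than (b) and (c).

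Unlike that bound, (b) and (c) survive when the boundary is taken into account. For any domain with Lipschitz boundary, the interior cone property gives (b). By (a), only $O(nh)$ design points lie within $O(h)$ of the boundary, which gives (c).

**Remark 2.** The constants $\lambda_j$ evaluate $Z(\cdot)$ at the design points only, and Lemma 7(2) of [11] substitutes $Z$ for $Z_n$ at all of them at once. This presupposes some regularity, as Example 1 shows. Continuity almost everywhere is automatic if $Z_n$ converges locally uniformly inside $\mathcal S$ and the boundary has zero area.

In the lemmas we assume (1)–(6), $nh^4\to\infty$ and $nh^8\to0$. After rescaling $K$ and $h$, we may suppose that $K$ vanishes outside $(-1,1)$. Replacing $X_i$ by $\Psi^{-1/2}X_i$ and $\beta$ by $\Psi^{1/2}\beta$ leaves $m$, $S$ and the vector $Z$ unchanged, so we may also suppose that $\Psi=I_p$. Write $j\sim i$ if $\|s_j-s_i\|<h$, and set

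$$
u=Gm,\quad P=R^TR,\quad M_0=\Lambda_0\otimes I_p,\quad \eta_i=(\|X_i\|^2+u_i^2)^{1/2},\quad \delta_i=h+\|M_i-M_0\|.
$$

Note that $k_{ij}\le C/(nh^2)$, and $k_{ij}=0$ unless $j\sim i$. By (4a) and $nh^4\to\infty$,

$$
\sum_jk_{ij}^2\le \frac{C}{nh^2}\le Ch^2. \tag{A.2}
$$

Let $U$ be the vector obtained by stacking $U_i=(X_i^T-\Gamma^T,\varepsilon_i)^T$, $i\le n$. Call a random $n$-vector *linear* if it equals $c+LU$, where $c$ and $L$ are nonrandom, $c$ has bounded entries, and $L$ has bounded absolute row and column sums. The vector of ones, each column of covariates, and $\varepsilon$, $G\varepsilon$, $u$ and $b$ are all linear.

**Lemma 1.** *For nonrandom $a$ and $B$,*

$$
\operatorname{var}(a^TU+U^TBU)\le C(\|a\|^2+\|B\|_F^2).
$$

*If $v$ and $v'$ are linear, then $Ev_i^4\le C$ and $\operatorname{var}(\sum_ja_jv_jv_j')\le C\sum_ja_j^2$.*

*Proof.* Split $B$ into blocks $B_{ij}$. The variables $U_i^TB_{ii}U_i$ and $U_i^T(B_{ij}+B_{ji}^T)U_j$, $i<j$, are pairwise uncorrelated, which gives the first bound. Minkowski's inequality gives $Ev_i^4\le C$. For the last bound, apply the first to $(c+LU)^T\operatorname{diag}(a_j)(c'+L'U)$ and use $\|L\|,\|L'\|\le C$. ∎

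In particular $E\eta_i^4\le C$, and so $\sum_i\eta_i^2=O_P(n)$.

**Lemma 2.** *We have $\sum_i\delta_i\eta_i^2=O_P(nh)$. Moreover, on an event $\mathcal E_n$ that depends only on the covariates and has probability tending to one,*

$$
\sum_{j:\,\|s_j-s_i\|<3h}\eta_j^2\le Cnh^2\quad\text{and}\quad\|M_i^{-1}\|\le C\qquad\text{for all }i.
$$

*Proof.* Since $EM_i=\Lambda(s_i)\otimes I_p$, Lemma 1 and (A.2) give $(E\delta_i^2)^{1/2}\le Ch+\|\Lambda(s_i)-\Lambda_0\|$. The first claim follows from the Cauchy–Schwarz inequality and (4c).

Fix $\theta\in(0,1]$ and tile the plane with squares $Q$ of side $\theta h$. Let $\xi_j$ be either $\eta_j^2-E\eta_j^2$ or a fixed entry of $X_jX_j^T-I_p$. Lemma 1 gives $\sum_QE(\sum_{s_j\in Q}\xi_j)^2\le Cn$, so

$$
\max_Q\Big|\sum_{s_j\in Q}\xi_j\Big|=O_P(\sqrt n)=o_P(nh^2). \tag{A.3}
$$

With $\theta=1$, this and (4a) prove the bound on the local sums of $\eta_j^2$.

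Up to a bounded factor, each entry of $M_i-EM_i$ equals $(nh^2)^{-1}\sum_j\phi(z_{ij})\xi_j$. Here $\phi$ is a fixed Lipschitz function supported in the unit disc, and $|\xi_j|\le\eta_j^2+1$. Only $O(\theta^{-2})$ squares contribute, and they lie within $3h$ of $s_i$. Freezing $\phi$ on each of them changes the entry by at most $C\theta$, by the bound just proved. Hence (A.3) gives $\max_i\|M_i-EM_i\|\le C\theta+o_P(1)$. Choose $\theta$ small and use (4b). ∎

The next lemma is the heart of the proof.

**Lemma 3.**

1. $\|Rm\|+\|Pm\|=O_P(\sqrt n\,h^2)$.
2. $u^TPm=O_P(nh^2)$. *If the second derivatives of $\beta$ are Lipschitz, then* $u^TPm=O_P(nh^3)$.
3. $\|Ru-b\|+\|Pu-b\|=o_P(\sqrt n)$.

*Proof.* We work on $\mathcal E_n$, where $\sum_jk_{ij}\eta_j^2$, $\sum_jk_{ji}\eta_j^2$ and $\delta_i$ are all at most $C$.

*Near symmetry.* We have $\|M_i^{-1}-M_0^{-1}\|\le C\delta_i$ and $x_{ii}^TM_0^{-1}x_{ij}=X_i^TX_j$. Therefore

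$$
|S_{ij}-k_{ij}X_i^TX_j|\le C\delta_ik_{ij}\eta_i\eta_j,\qquad |S_{ij}|\le Ck_{ij}\eta_i\eta_j. \tag{A.4}
$$

Put $|v|_*=\sum_i\eta_i|v_i|$, and call $v$ *dominated* if $|v_i|\le C\eta_i$ for all $i$. A dominated vector satisfies $\|v\|^2\le C|v|_*=O_P(n)$. By (A.4), $S$ and $S^T$ preserve domination, and $|Sv|_*\le C|v|_*$ for every $v$.

Since $f$ is Lipschitz, $k_{ji}=k_{ij}\{1+O(h)\}$. Thus (A.4) gives $|S_{ij}-S_{ji}|\le C(\delta_i+\delta_j)k_{ij}\eta_i\eta_j$, and by Lemma 2,

$$
|(S-S^T)v|_*\le C\sum_i\delta_i\eta_i^2=O_P(nh)\qquad\text{for dominated }v. \tag{A.5}
$$

*Reproduction.* By (2.2), $\sum_jS_{ij}x_{ij}=x_{ii}$, that is,

$$
\sum_jS_{ij}X_j=X_i,\qquad\sum_jS_{ij}\,z_{ij}\otimes X_j=0. \tag{A.6}
$$

For $\phi:\mathcal S\to\mathbb R^p$, write $[\phi]=(X_i^T\phi(s_i))_{i\le n}$. Then $(R[\phi])_i=\sum_jS_{ij}X_j^T\{\phi(s_i)-\phi(s_j)\}$, so

$$
|R[\phi]|_*\le C\sum_i\eta_i^2\max_{j\sim i}\|\phi(s_j)-\phi(s_i)\|. \tag{A.7}
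$$

*Parts 1 and 2.* Let $r=h^{-2}Rm$, and let $\dot\beta$ be the Jacobian of $\beta$. By (A.6),

$$
r_i=-h^{-2}\sum_jS_{ij}X_j^T\{\beta(s_j)-\beta(s_i)-\dot\beta(s_i)(s_j-s_i)\}.
$$

The term in braces is $O(h^2)$ for $j\sim i$. Hence $r$ and $R^Tr=h^{-2}Pm$ are dominated. This proves part 1 and the first half of part 2.

If the second derivatives are Lipschitz, the term in braces equals $\frac12h^2\sum_{k,l}(z_{ij})_k(z_{ij})_l\,\partial_k\partial_l\beta(s_i)+O(h^3)$. Replace $S_{ij}$ by $k_{ij}X_i^TX_j$, using (A.4). The resulting sums $\sum_jk_{ij}(z_{ij})_k(z_{ij})_lX_jX_j^T$ are blocks of $M_i$, so they are within $\delta_i$ of the corresponding blocks of $M_0$. Thus

$$
|r_i-X_i^T\gamma(s_i)|\le C\delta_i\eta_i,\qquad \gamma=-\frac{\kappa_2}{2\kappa_0}\nabla^2\beta .
$$

Now write

$$
R^Tr=(S-S^T)r+R(r-[\gamma])+R[\gamma].
$$

Each term is $O_P(nh)$ in $|\cdot|_*$: the first by (A.5), the second by Lemma 2, and the third by (A.7), since $\gamma$ is Lipschitz. Hence $|u^TPm|\le h^2|R^Tr|_*=O_P(nh^3)$.

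*Part 3.* We first transfer the convergence of $Z_n$ to the design points. Put

$$
e_i=\max_{j\sim i}\|Z_n(s_i)-Z(s_j)\|,\qquad \omega_n(s)=\sup_{\|y-s\|<2h}\|Z_n(s)-Z(y)\|.
$$

By (4a), $Z_n$ is bounded and has Lipschitz constant at most $C/h$. The functions $\omega_n$ are uniformly bounded, vanish outside a fixed bounded set, and tend to zero at each continuity point of $Z$. Hence $\int\omega_n\to0$.

If $\|s-s_i\|\le\theta h$ with $\theta<1$, then $e_i\le C\theta+\omega_n(s)$. Averaging over this disc, summing over $i$ and using (4a), we get $n^{-1}\sum_ie_i\le C\theta+C\theta^{-2}\int\omega_n$. As $\theta$ is arbitrary, $\sum_ie_i=o(n)$.

By (A.4),

$$
|Su-Z|_*\le C\sum_i\eta_i^2\Big(\delta_i+\Big\|\sum_jk_{ij}X_ju_j-\zeta(s_i)\Big\|\Big).
$$

The sum $\sum_jk_{ij}X_ju_j$ has mean $Z_n(s_i)/\{\kappa_0f(s_i)\}$, and its coordinates have variance $O(h^2)$ by Lemma 1 and (A.2). The last norm therefore has root mean square at most $C(e_i+h)$, and the Cauchy–Schwarz inequality gives $|Su-Z|_*=o_P(n)$. Also, $Z=[\zeta]$ and $\|\zeta(s_j)-\zeta(s_i)\|\le C(e_i+h)$ for $j\sim i$, so $|RZ|_*=o_P(n)$ by (A.7). Since $SR=RS$,

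$$
Ru-b=Z-Su,\qquad Ru-Pu=S^TRu=(S^T-S)Ru+R(Su-Z)+RZ.
$$

Both vectors are dominated, and both are $o_P(n)$ in $|\cdot|_*$ by these bounds and (A.5). Their squared Euclidean norms are therefore $o_P(n)$. ∎

Because $A(\alpha)Y=(m+\varepsilon)-t(u+G\varepsilon)$, we have

$$
n\tilde\sigma^2(\alpha)=q_0-2q_1t+q_2t^2, \tag{A.8}
$$

where

$$
q_0=(m+\varepsilon)^TP(m+\varepsilon),\quad q_1=(u+G\varepsilon)^TP(m+\varepsilon),\quad q_2=(u+G\varepsilon)^TP(u+G\varepsilon).
$$

**Lemma 4.**

$$
\begin{aligned}
q_0&=\varepsilon^T\varepsilon+o_P(\sqrt n)&&=n\sigma^2+o_P(n),\\
q_1&=b^T\varepsilon+\varepsilon^TG\varepsilon+u^TPm+o_P(\sqrt n)&&=\sigma^2\operatorname{tr}G+o_P(n),\\
q_2&=\|b\|^2+\|G\varepsilon\|^2+o_P(n)&&=n\lambda_1+\sigma^2\|G\|_F^2+o_P(n).
\end{aligned}
$$

*Proof.* Let $N=P-I_n=S^TS-S-S^T$. On $\mathcal E_n$, (A.4) and Lemma 2 give $|N_{ij}|\le C\eta_i\eta_j/(nh^2)$, and $N_{ij}=0$ unless $\|s_i-s_j\|<2h$. For $B_1,B_2\in\{I_n,G\}$, the matrices $B_1$, $B_2$ and $B_1B_2^T$ have bounded absolute row and column sums. Hence

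$$
|\operatorname{tr}(B_1^TNB_2)|+\|B_1^TNB_2\|_F^2\le\frac C{nh^2}\sum_i\eta_i^2=O_P(h^{-2}).
$$

Conditioning on the covariates and using Lemma 1, we get $\varepsilon^TB_1^TNB_2\varepsilon=O_P(h^{-2})=o_P(\sqrt n)$. So $P$ may be replaced by $I_n$ in the terms quadratic in $\varepsilon$.

If $v$ depends only on the covariates, then $v^T\varepsilon$ and $v^TG\varepsilon$ are $O_P(\|v\|)$. Taking $v=Pm$, $Pu-b$ and $Pu$, and using Lemma 3, handles the terms linear in $\varepsilon$. Lemma 3 also gives $m^TPm=O_P(nh^4)=o_P(\sqrt n)$ and $u^TPu=\|b\|^2+o_P(n)$. This proves the first equality in each line. The second follows from Lemma 1 and part 2 of Lemma 3. ∎

**Proof of Theorem 1.** By (A.8) and Lemma 4, uniformly on $\Delta$,

$$
\tilde\sigma^2(\alpha)=\sigma^2a_n(t)+\lambda_1t^2+o_P(1). \tag{A.9}
$$

Since $A(\alpha)$ has unit diagonal, $n\le\|A(\alpha)\|_F^2\le n\,a_n(t)\|A\|^2$. So $C^{-1}\le a_n(t)\le C$. Up to a term free of $\alpha$, the criterion (2.3) therefore equals

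$$
D_n(t)+\log\Big\{1+\frac{\lambda_1t^2}{\sigma^2a_n(t)}\Big\}+o_P(1),
$$

uniformly on $\Delta$. The arithmetic–geometric mean inequality, applied to the squared singular values of $I_n-tG$, gives $D_n\ge0$. Both main terms are thus nonnegative and vanish at $t=0$, so both are $o_P(1)$ at the minimizer $\hat t=\hat\alpha-\alpha_0$.

Under (7), the second term forces $\hat t=o_P(1)$. Under (8) we use the first. By (5) and (6), the eigenvalues of $WA(\alpha)^{-1}$ are uniformly bounded, and

$$
\det A(\alpha')/\det A(\alpha)=\det\{I_n-(\alpha'-\alpha)WA(\alpha)^{-1}\}.
$$

Hence the $D_n$ are equicontinuous. They converge uniformly to a continuous function that is positive for $t\ne0$, and again $\hat t=o_P(1)$. In both cases (A.9) gives $\hat\sigma^2=\sigma^2+o_P(1)$.

For the last assertion, put $H=G-\pi_2I_n$. Then

$$
2\sigma^4\det\Omega=\frac{\lambda_1}{\sigma^2}+\lim\frac{\operatorname{tr}H^2+\|H\|_F^2}{n}.
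$$

The numerator equals $\frac12\|H+H^T\|_F^2\ge0$, which settles case (7). If $W$ has real eigenvalues, so has $H$, and $\operatorname{tr}H^2$ is the sum of their squares. Singularity would then make both $\operatorname{tr}H^2$ and $\|H\|_F^2$ of order $o(n)$. For small $t\neq0$, both $a_n(t)$ and $|\det(I_n-tG)|^{2/n}$ would tend to $(1-t\pi_2)^2$, contradicting (8). ∎

**Proof of Theorem 2.** For small $t$, let

$$
\tau_n(t)=n^{-1}\operatorname{tr}\{G(I_n-tG)^{-1}\}=n^{-1}\operatorname{tr}G+t\,n^{-1}\operatorname{tr}G^2+O(t^2).
$$

With probability tending to one, $\hat\alpha$ is interior to $\Delta$ and satisfies the first-order condition $(q_1-q_2\hat t)/n=\hat\sigma^2\tau_n(\hat t)$. By Lemma 4 and Theorem 1, this equation and (A.8) can be written as

$$
\begin{aligned}
(q_1-\sigma^2\operatorname{tr}G)/n&=\{\lambda_1+\sigma^2\pi_1+o_P(1)\}\,\hat t+\{\pi_2+o_P(1)\}(\hat\sigma^2-\sigma^2),\\
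(q_0-n\sigma^2)/n&=\{2\sigma^2\pi_2+o_P(1)\}\,\hat t+(\hat\sigma^2-\sigma^2).
\end{aligned}
$$

Divide them by $\sigma^2$ and $2\sigma^4$, respectively, and use Lemma 4 on the left. This gives

$$
\{\Omega+o_P(1)\}\sqrt n\binom{\hat t}{\hat\sigma^2-\sigma^2}=\frac{T_n}{\sqrt n}+\frac{u^TPm}{\sigma^2\sqrt n}\binom10+o_P(1), \tag{A.10}
$$

where

$$
T_n=\Big(\frac{b^T\varepsilon+\varepsilon^TG\varepsilon-\sigma^2\operatorname{tr}G}{\sigma^2},\ \frac{\varepsilon^T\varepsilon-n\sigma^2}{2\sigma^4}\Big)^T.
$$

By Lemma 3, the second term on the right of (A.10) is $O_P(\sqrt n\,h^3)=o_P(1)$. It remains to show that $T_n/\sqrt n\xrightarrow{D}N(0,\Omega+\Sigma)$.

We use the martingale central limit theorem (Billingsley [1], Theorem 35.12) in the following form. If an array of martingale differences $d_i$ has uniformly integrable squares, and $n^{-1}\sum_iE(d_i^2\mid\mathcal F_{i-1})$ tends in probability to a constant $V$, then $n^{-1/2}\sum_id_i\xrightarrow{D}N(0,V)$.

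Fix $c_1,c_2$ and put $c=(\sigma^2c_1,2\sigma^4c_2)^T$. Then $c^TT_n=\sum_id_i$, where

$$
d_i=v_i\varepsilon_i+\ell_i(\varepsilon_i^2-\sigma^2),\qquad v_i=c_1\Big\{b_i+\sum_{j<i}(g_{ij}+g_{ji})\varepsilon_j\Big\},\qquad \ell_i=c_1g_{ii}+c_2.
$$

These are martingale differences when $\mathcal F_i$ is generated by all the covariates and $\varepsilon_1,\dots,\varepsilon_i$. The vector $v$ is linear, so $E(v_i\varepsilon_i)^4=\mu_4Ev_i^4\le C$. As the $\ell_i$ are bounded and $\mu_4<\infty$, the $d_i^2$ are uniformly integrable. The average conditional variance is

$$
V_n=\frac1n\sum_i\{\sigma^2v_i^2+2\mu_3\ell_iv_i+(\mu_4-\sigma^4)\ell_i^2\},
$$

and $\operatorname{var}V_n=O(1/n)$ by Lemma 1. Since $n^{-1}\sum_{j<i}(g_{ij}+g_{ji})^2\to\pi_1-2\pi_3$,

$$
\begin{aligned}
EV_n\to{}&c_1^2\{\sigma^2\lambda_1+\sigma^4(\pi_1-2\pi_3)\}+2\mu_3c_1(c_1\lambda_2+c_2\lambda_3)\\
&+(\mu_4-\sigma^4)(c_1^2\pi_3+2c_1c_2\pi_2+c_2^2)=c^T(\Omega+\Sigma)c.
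\end{aligned}
$$

The Cramér–Wold device completes the proof. For normal errors, $\mu_3=\chi=0$ and so $\Sigma=0$. ∎

**Proof of Theorem 3.** Equation (A.10) and the bound $T_n=O_P(\sqrt n)$ use only the assumptions of Theorem 1. Put $\varrho=(nh_1^2)^{-1/2}$, so that $h_1^2=O(\varrho)$. Since $u^TPm=O_P(nh^2)$, we get $\hat t=O_P(n^{-1/2}+h^2)=o_P(\varrho)$.

Use bandwidth $h_1$, drop the argument $s$ from $k_j$ and $x_j$, and let $r_j=\beta(s_j)-\beta(s)-\dot\beta(s)(s_j-s)$. By (2.1),

$$
\hat\beta(s)-\beta(s)=(I_p,0)M(s)^{-1}\sum_jk_jx_j\{\varepsilon_j+X_j^Tr_j-\hat t\,(u+G\varepsilon)_j\}.
$$

The three sums are $O_P(\varrho)$, $O_P(h_1^2)$ and $o_P(\varrho)$, respectively. By (4′) and Lemma 1, $M(s)\to M_0$ in probability. Expanding $r_j$ to second order, as in Lemma 3, gives

$$
\hat\beta(s)-\beta(s)=\sum_jk_jX_j\varepsilon_j+\frac{\kappa_2h_1^2}{2\kappa_0}\nabla^2\beta(s)+o_P(\varrho).
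$$

The vectors $X_j\varepsilon_j$ are i.i.d. with mean zero and covariance $\sigma^2I_p$, and $\max_jk_j^2/\sum_jk_j^2\to0$. Lindeberg's theorem and (4′) give the result when $\Psi=I_p$. Undoing the normalization gives the factor $\Psi^{-1}$. ∎

The proofs are now complete. We close with the two examples announced in the Introduction.

**Example 1** (some regularity of $Z$ is necessary). Take a rational grid in the unit square. Let $F$ be a compact subset of the open square that has area $|F|>0$ and contains no rational point. Let $X_i\equiv1$, $\beta\equiv1$, $\alpha_0=0$, $\Delta=[-\frac12,\frac12]$ and $\varepsilon_i\sim N(0,1)$. Put $w_{i,i+1}=1$ if $\operatorname{dist}(s_i,F)\le2h$, and let all other weights be zero.

Then $Z_n\to\kappa_01_F$ pointwise, so the vector $Z$ vanishes. Hence $\lambda_1=\pi_1=|F|$ and $\pi_2=0$, and the formula of Theorem 2 would give $\sqrt n\,\hat\alpha$ the limiting variance $1/(2|F|)$.

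However, $Rm=0$, and $(Ru)_i=0$ except at the $o(n)$ points with $h\le\operatorname{dist}(s_i,F)\le3h$. So Lemma 3 holds with $b$ replaced by $0$. Condition (8) also holds, because $D_n(t)\to\log(1+t^2|F|)$. The proof of Theorem 2 then shows that the true limiting variance is $1/|F|$.

**Example 2** (condition (8) does not make $\Omega$ nonsingular). Let $W$ be block diagonal, each block being the matrix of a cyclic permutation of three points. Take $\beta\equiv0$, $\alpha_0=-1$ and $\Delta=[-2,0]$. Then $G=(I_n+W-W^2)/2$ and $G+G^T=I_n$. Hence $\lambda_1=0$, $\pi_1=\pi_2=\frac12$ and $\det\Omega=0$.

Each block of $I_n-tG$ has squared singular values $1-t+t^2/4$, $1-t+t^2$ and $1-t+t^2$. They are not all equal when $t\ne0$, so $D_n(t)$ is positive and free of $n$. Thus (8) holds, as do the other conditions that Theorem 1 of [11] places on the weights.
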